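\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{float}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\andd}{\textnormal{\textsc{And}}}
\newcommand{\orr}{\textnormal{\textsc{Or}}}
\newcommand{\modu}{\textnormal{\textsc{Mod}}}
\newcommand{\gip}{\textnormal{\textsc{Gip}}}
\newcommand{\maj}{\textnormal{\textsc{Maj}}}
\newcommand{\summ}{\textnormal{\textsc{Sum}}}
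\newcommand{\any}{\mathsf{ANY}}
\newcommand{\sym}{\mathsf{SYM}}
\newcommand{\acc}{\mathsf{ACC}}
\newcommand{\dsim}[1]{\mathsf{D}^{||}_{#1}}
\newcommand{\bo}[1]{\mathcal{O}(#1)}
\newcommand{\rn}{\{0,1\}}
\newcommand{\ra}{\rightarrow}
\newcommand{\vect}[1]{\overrightarrow{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf Optimal Simultaneous Protocols for Composed Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the simultaneous Number On the Forehead model, each of $k$ players sees all but one row of a $k \times n$ matrix and sends a single message to a referee. The entries come from an alphabet of size $d$, which corresponds to block-width $t=\log d$. A \emph{composed function} applies inner functions $g_1,\dots,g_n$ to the columns, and a symmetric outer function to the $n$ resulting bits. Such functions have long been studied as candidates for breaking the $\log n$ barrier. For symmetric inner functions, Hamoudi \cite{Ham18} obtained a deterministic simultaneous protocol of cost $2^{\bo{d}}\log^{4d} n$ with $4^{2d}\log n$ players.

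We reduce both the cost and the number of players to $\bo{d+\log n}$. Both are optimal up to a constant factor whenever $d=\bo{\log n}$. We also remove the symmetry hypothesis: for \emph{arbitrary} inner functions, $\bo{d\log(dn)/\log d}$ players can give the referee the exact number of accepted columns with $\bo{d\log(dn)}$ bits in total. For all $d\le n$, this cost is optimal for computing that number, and the number of players is optimal among efficient linear sketches, even randomized ones. The protocol is deterministic and simultaneous, yet it is cheaper than the interactive protocol of Chattopadhyay and Saks \cite{CS14}. Already for $d=2$, it lowers the best known simultaneous cost from $\bo{\log^3 n}$ to $\Theta(\log n)$.

The main tool is a covering theorem for lattices: every real function of $m$ variables over the alphabet is uniformly within $2md^2\cdot d^{-m/(4d)}$, modulo $1$, of a sum of functions that each ignore one variable.

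\bigbreak\noindent{\bf Keywords:} Communication complexity, Number On the Forehead model, Simultaneous messages, Composed functions, Torus polynomials, Covering radius.
\end{abstract}


\section{Introduction}

\subsection{Number On the Forehead and Simultaneous models}

In the \emph{Number On the Forehead} (NOF) model of Chandra, Furst and Lipton \cite{CFL83}, the arguments of a function $F(x_1,\dots,x_k)$ are shared among $k$ computationally unbounded players, and player $i$ knows all of them but $x_i$. In the general model the players interact by broadcasting bits. We work in the \emph{simultaneous} model \cite{BKL95,BGKL04}, which allows no interaction. Player $i$ computes from what she sees a message of some fixed length $c_i\ge0$, and a referee must output $F(x_1,\dots,x_k)$ from the $k$ messages alone. The \emph{cost} is $c_1+\dots+c_k$, and $\dsim{k}(F)$ is the least cost of a deterministic simultaneous protocol for $F$. We call a protocol \emph{efficient} if its cost is $\polylog n$, where $n$ is the size parameter of the problem. Logarithms are in base $2$, unless written $\ln$.

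\subsection[The log n barrier problem and ACC0 lower bounds]{The log n barrier problem and $\acc^0$ lower bounds}

Every function in $\acc^0$ has an efficient simultaneous protocol once its input is divided among a large enough polylogarithmic number of players \cite{Yao90,BT94,HG91,BGKL04}. Simultaneous lower bounds for that many players would therefore give circuit lower bounds. However, the classical bounds decay exponentially with $k$. For example, Babai, Nisan and Szegedy \cite{BNS92} proved that the Generalized Inner Product ($\gip$) requires $\Omega(n/4^k)$ bits. The problem of proving strong lower bounds for explicit functions when $k\ge\log n$ is known as the \emph{$\log n$ barrier}. Podolskii and Sherstov \cite{PS17} obtained logarithmic lower bounds in this range. For $\gip$ and several later candidates one cannot do much better, because these functions turned out to have efficient protocols.

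\subsection{Composed Functions}

Let $\Z_d=\{0,\dots,d-1\}$. We view the input as a $k\times n$ matrix $M$ over $\Z_d$, whose $i$-th row is hidden from player $i$. When $d=2^t$, a column can also be read as a boolean block of \emph{width} $t$.

\begin{definition}
Let $f:\rn^n\ra\rn$ and $\vec g=(g_1,\dots,g_n)$ with $g_j:\Z_d^k\ra\rn$. On a matrix $M$ with columns $C_1,\dots,C_n$, we set
\[f\circ\vec g\,(M)=f(g_1(C_1),\dots,g_n(C_n))\qquad\text{and}\qquad \summ\circ\vec g\,(M)=\sum_{j=1}^n g_j(C_j).\]
We write $f\circ g$ if all the $g_j$ equal $g$.
\end{definition}

A function is \emph{symmetric} if permuting its arguments does not change its value. Following \cite{ACFN15,Ham18}, the class $\sym\circ\vect{\any}_{\Z_d}$ consists of all $f\circ\vec g$ with $f$ symmetric, and $\sym\circ\vect{\sym}_{\Z_d}$ is the subclass in which the $g_j$ are symmetric too. A referee who knows $\summ\circ\vec g\,(M)$ can evaluate $f\circ\vec g\,(M)$ for every symmetric $f$, and conversely. The smaller class contains $\gip=\modu_2\circ\andd$. It also contains the function $\maj\circ\maj_t$ that Babai \emph{et al.}\ \cite{BKL95,BGKL04} proposed for breaking the barrier, where $\maj_t$ is the majority of the $kt$ bits of a block.

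For $d=2$, the first efficient protocol is due to Grolmusz \cite{Gro94}. It is interactive and handles the inner function $\andd$. Babai \emph{et al.}\ \cite{BGKL04} gave a simultaneous protocol for ``compressible'' symmetric inner functions, and Ada \emph{et al.}\ \cite{ACFN15} reached all inner functions at cost $\bo{\log^3n}$. For larger $d$, Chattopadhyay and Saks \cite{CS14} handled $\sym\circ\vect{\any}_{\Z_d}$, using either interaction or shared randomness. The closest work to ours is that of Hamoudi \cite{Ham18}, whose protocol for $\sym\circ\vect{\sym}_{\Z_d}$ is deterministic and simultaneous, and is efficient for constant $d$. He asked for extensions to larger $d$ and to more general inner functions, and for a simultaneous counterpart to \cite{CS14}. We give all three, together with lower bounds.

\subsection{Summary of Results and Comparison to Previous Protocols}

\subparagraph*{Our results}
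We give two deterministic simultaneous protocols for $\summ\circ\vec g$, compared with earlier ones in Table~\ref{Tab:summary}. The first works for arbitrary inner functions (Theorem~\ref{Thm:any}). It uses $5d\log n/\log d+\bo{d}$ players, who send $\bo{\log d}$ bits each. The second works for symmetric inner functions (Theorem~\ref{Thm:sym}). It uses $\bo{d+\log n}$ players, who send $\bo{1}$ bits each. Any further players stay silent. With the lower bounds of Section~\ref{Sec:lower}, we obtain the following worst-case complexities for every $k$ above the corresponding threshold.
\begin{itemize}
\item For $d=\bo{\log n}$, the class $\sym\circ\vect{\sym}_{\Z_d}$ has complexity $\Theta(\log n)$. So does $\sym\circ\vect{\any}_{\Z_d}$ for constant $d$.
\item For all $2\le d\le n$, computing $\summ\circ\vec g$ for arbitrary $\vec g$ has complexity $\Theta(d\log n)$.
\item Each of the two classes has efficient protocols if and only if $d\le\polylog n$, that is, if and only if the block-width is $\bo{\log\log n}$.
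\end{itemize}
We also show that \emph{linear sketches}, in which each message is a sum of contributions of single columns, need $\Omega(d\log n/\log d)$ players to be efficient (Theorem~\ref{Thm:sketch}). The gaps that remain are listed in Section~\ref{Sec:conclusion}.

\begin{table}[H]
\centering
{\small\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|c|l|}
\hline
 & Functions & Cost & Simultaneous & Number of players\\\hline
\cite{Gro94} & $\sym\circ\andd$, $d=2$ & $\bo{\log^2n}$ & No & $k\ge\log n$\\\hline
\cite{ACFN15} & $\sym\circ\vect{\any}_{\Z_2}$ & $\bo{\log^3n}$ & Yes & $k>1+2\log n$\\\hline
\cite{CS14} & $\sym\circ\vect{\any}_{\Z_d}$ & $\bo{d\log n\log(dn)}$ & No & $k>1+d\log(3n)$\\\hline
\cite{Ham18} & $\sym\circ\vect{\sym}_{\Z_d}$ & $2^{\bo{d}}\log^{4d}n$ & Yes & $k\ge4^{2d}\log n$\\\hline
\textbf{Theorem \ref{Thm:any}} & $\sym\circ\vect{\any}_{\Z_d}$ & $\bo{d\log(dn)}$ & Yes & $k\ge 5d\frac{\log n}{\log d}+\bo{d}$\\\hline
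\textbf{Theorem \ref{Thm:sym}} & $\sym\circ\vect{\sym}_{\Z_d}$ & $\bo{d+\log n}$ & Yes & $k\ge50\log n+\bo{d}$\\\hline
\end{tabular}}
\caption{Deterministic protocols for composed functions. The earlier bounds are quoted as in \cite{Ham18}. The constants in our bounds are absolute, and we have not optimized them.}
\label{Tab:summary}
\end{table}

\noindent\underline{Approximation modulo 1.}
Call a function of a column a \emph{cylinder sum} if it is a sum of terms that each ignore one entry. Every such term can be evaluated by some player. The protocols of \cite{Gro94,CS14} replace $g_j$ by a cylinder sum that agrees with it on most columns. Interaction or randomness is then needed to keep the input away from the exceptions. The protocols of \cite{BGKL04,Ham18} instead recover the number of columns of each type up to symmetry, and there are $\binom{k+d-1}{d-1}$ types. We use a cylinder sum that is close to $g_j/(n+1)$ \emph{modulo $1$}, on \emph{every} column. If the error is well below $1/n^2$, the players only need to add up their terms and report the totals modulo $1$. For $d=2$, this notion is the approximation by \emph{torus polynomials} of Bhrushundi \emph{et al.}\ \cite{BHLR19}, with degree one less than the number of variables. Krishan and Vishwanathan \cite{KV26} study that case on the boolean cube.

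\medskip
\noindent\underline{Covering by a lattice.}
Integer-valued functions form a lattice in the quotient by the cylinder sums, and we need every point of the quotient to be near this lattice. For $d=2$ the quotient is a line and the problem is easy. For $m$ variables over $\Z_d$ it has dimension $(d-1)^m$. We show that the dual lattice has few short vectors, and conclude by the Gaussian method of Banaszczyk \cite{Ban95} (see also \cite{MR07}). Our count is of the kind provided by the reverse Minkowski theorem \cite{RS17}, but it has a direct proof: we permute the alphabets at random and then round as in Babai's nearest plane algorithm \cite{Bab86}. For symmetric functions, a separate sampling argument needs fewer variables.

\medskip
\noindent\underline{Sending fewer bits.}
In the protocol just described, each player sends at least $\log n$ bits. To avoid this, we arrange for every term to be visible to many players, and we spread its value among them with a linear code. Over finite fields, codes are used in this way to shorten the output shares in homomorphic secret sharing \cite{FIKW22}. Here the shares are real numbers and must be rounded. We control the rounding errors with a sparse integer matrix, obtained from Gallager's codes \cite{Gal62} and the distance amplification of Alon \emph{et al.}\ \cite{ABNNR92}.


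\section{Representations Modulo 1 for Inner Functions}
\label{Sec:rep}

\begin{definition}
Let $G,P:\Z_d^m\ra\R$. We say that $P$ \emph{$\eps$-approximates $G$ modulo $1$} if $G=P+Z+E$, where $Z$ is integer-valued and $|E(x)|\le\eps$ for all $x$. We call $P$ a \emph{cylinder sum} if $P=\sum_{i=1}^mP_i$, where $P_i:\Z_d^m\ra\R$ does not depend on $x_i$.
\end{definition}

The protocol needs terms that ignore many variables. Throughout the paper, $\alpha=1/1000$ and $L$ is a positive multiple of $1000$.

\begin{definition}
Divide $qL$ variables into $L$ consecutive \emph{teams} of size $q$. A set $I$ of variables is \emph{spread} if it meets at least $\alpha L$ teams. A \emph{$(q,L)$-spread sum} is a function $P=\sum_IP_I$ on $\Z_d^{qL}$, where $I$ ranges over the spread sets and $P_I$ is a real function that does not depend on the variables in $I$.
\end{definition}

\subsection{Arbitrary functions}
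\label{Sec:repAny}

Let $X=\Z_d^m$ and $X^*=\{1,\dots,d-1\}^m$. Give $\R^X$ the inner product $\ip{u}{v}=\sum_xu(x)v(x)$, with norm $\|\cdot\|$ and standard basis $(\delta_x)_{x \in X}$. Let $W$ be the orthogonal complement of the space of cylinder sums, and let $\Pi$ be the orthogonal projection onto $W$. For $m=1$, the space $W$ consists of the vectors of sum zero. In general, $W$ and $\Pi$ are the $m$-th tensor powers of their versions for $m=1$. Define
\[\Lambda=\Pi\,\Z^X\qquad\text{and}\qquad Y=W\cap\Z^X.\]

For $m=1$ we have $\Pi\delta_0=-\sum_{a\ge1}\Pi\delta_a$, and the Gram matrix of $\Pi\delta_1,\dots,\Pi\delta_{d-1}$ is the identity minus $1/d$ times the all-ones matrix. Its determinant is $1/d$. Taking tensor powers, $\Lambda$ is a full-rank lattice in $W$ with basis $(\Pi\delta_a)_{a\in X^*}$, and its rank $r$ and covolume satisfy
\begin{equation}
\label{Eq:det}
r=(d-1)^m,\qquad(\det\Lambda)^{2/r}=d^{-m/(d-1)}.
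\end{equation}
For $y\in W$ we have $\ip{y}{\Pi\delta_x}=y(x)$. Hence $Y$ is the dual lattice of $\Lambda$, and a vector of $W$ is determined by its values on $X^*$.

We first show that the vectors of $Y$ can be encoded by much shorter integer vectors. Set
\[\rho=\frac1{d-1}\sum_{a=1}^{d-1}\frac a{a+1}=1-\frac1{d-1}\sum_{a=2}^d\frac1a.\]
Since $\frac1a\ge\frac12\ln\frac a{a-1}$ for $a\ge2$, we have $\rho\le d^{-1/(2d)}$.

\begin{lemma}
\label{Lem:encode}
There is an injection $y\mapsto(\sigma,z)$ from $Y\setminus\{0\}$ to $(S_d)^m\times(\Z^{X^*}\setminus\{0\})$ such that $\|z\|^2\le4\rho^m\|y\|^2$.
\end{lemma}

\begin{proof}
For $1\le a\le d-1$, consider the following vectors of $\R^d$:
\[u_a=\delta_a-\frac1{a+1}\sum_{c\le a}\delta_c\qquad\text{and}\qquad u'_a=\delta_a+\frac1{a+1}\sum_{c>a}\delta_c.\]
They differ by a constant vector. Moreover, $u_a$ has sum zero and $\|u_a\|^2=a/(a+1)$. For $a\in X^*$, let $u_a=u_{a_1}\otimes\dots\otimes u_{a_m}$ and define $u'_a$ likewise, so that $u_a=\Pi u'_a$. For $y\in Y$ we get
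\begin{equation}
\label{Eq:triang}
\ip{y}{u_a}=\ip{y}{u'_a}=y(a)+\sum_{c\ge a,\ c\ne a}u'_a(c)\,y(c),
\end{equation}
where $c\ge a$ is meant coordinatewise.

Define $T:Y\ra\Z^{X^*}$ by $T(y)_a=\lfloor\ip{y}{u_a}+1/2\rfloor$. As $y(a)$ is an integer, Equation~\eqref{Eq:triang} shows that it is determined by $T(y)_a$ and the values $y(c)$ for $c\ge a$, $c\neq a$. We can thus recover $y$ on $X^*$ from $T(y)$, in decreasing order of $a_1+\dots+a_m$. So $T$ is injective, and $T(y)=0$ only for $y=0$. Rounding to a nearest integer at most doubles the absolute value, hence $\|T(y)\|^2\le4\sum_a\ip{y}{u_a}^2$.

The group $(S_d)^m$ acts on $\R^X$ by permuting the values of each variable. This action is orthogonal and preserves $Y$. Let $\sigma$ be uniform in the group. When $m=1$, the matrix $\Ex[(\sigma u_a)(\sigma u_a)^{\mathsf T}]$ is constant on the diagonal and constant off the diagonal, it annihilates the all-ones vector, and it has trace $\|u_a\|^2$. It therefore equals $\|u_a\|^2\,\Pi/(d-1)$. By independence, it equals $\|u_a\|^2\,\Pi/(d-1)^m$ for general $m$. Consequently,
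\[\Ex\,\|T(\sigma y)\|^2\le4\sum_{a\in X^*}\Ex\,\ip{y}{\sigma^{-1}u_a}^2=4\|y\|^2\sum_{a\in X^*}\frac{\|u_a\|^2}{(d-1)^m}=4\rho^m\|y\|^2.\]
For each $y\neq0$, choose $\sigma$ with $\|T(\sigma y)\|^2\le4\rho^m\|y\|^2$, and map $y$ to $(\sigma,T(\sigma y))$.
\end{proof}

\begin{theorem}
\label{Thm:cover}
Let $m\ge1$ and $d\ge2$. Every function $G:\Z_d^m\ra\R$ is $\eps$-approximated modulo $1$ by a cylinder sum, for some $\eps\le2md^2\cdot d^{-m/(4d)}$.
\end{theorem}

\begin{proof}
Let $\lambda=2md^2$, and define $s>0$ by $\pi s^2=4\lambda\rho^m$. We use Lemma~\ref{Lem:encode}, together with $\sum_{z\in\Z}e^{-\lambda z^2}\le1+3e^{-\lambda}$ and $d\cdot d!\le e^{d^2}$, to get
\begin{equation}
\label{Eq:theta}
\sum_{y\in Y\setminus\{0\}}e^{-\pi s^2\|y\|^2}\le(d!)^m\left((1+3e^{-\lambda})^{d^m}-1\right)\le6(d\cdot d!)^me^{-\lambda}\le6e^{-md^2}\le\frac12.
\end{equation}
For $w\in W$, the Poisson summation formula gives
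\[\Phi(w):=\sum_{v\in w+\Lambda}e^{-\pi\|v\|^2/s^2}=\frac{s^r}{\det\Lambda}\sum_{y\in Y}e^{-\pi s^2\|y\|^2}e^{2\pi\ii\ip{y}{w}}.\]
By \eqref{Eq:theta}, the last sum lies in $[1/2,3/2]$. Thus any two values of $\Phi$ are within a factor $3$ of each other.

Take $w=\Pi G$, and draw $v\in w+\Lambda$ with probability $e^{-\pi\|v\|^2/s^2}/\Phi(w)$. Completing the square, we have for every $u\in W$
\[\Ex\,e^{2\pi\ip{v}{u}/s^2}=e^{\pi\|u\|^2/s^2}\,\frac{\Phi(w-u)}{\Phi(w)}\le3e^{\pi\|u\|^2/s^2}.\]
Let $\eps=s\sqrt{\lambda/\pi}=(2/\pi)\lambda\rho^{m/2}$, which satisfies the claimed bound. For $u=\pm\eps\,\Pi\delta_x$ we have $\ip{v}{u}=\pm\eps\,v(x)$ and $\|u\|\le\eps$. Markov's inequality then gives
\[\Pr[\,|v(x)|\ge\eps\,]\le6e^{-\pi\eps^2/s^2}=6e^{-\lambda}.\]
Since $6d^me^{-\lambda}<1$, some $v\in w+\Lambda$ has $|v(x)|\le\eps$ for all $x$. Write $v=\Pi(G-Z)$ with $Z\in\Z^X$. Then $G-Z-v$ is in the kernel of $\Pi$, so it is a cylinder sum.
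\end{proof}

Repeated use of this theorem removes many variables from each term.

\begin{proposition}
\label{Prop:repAny}
Every function $G:\Z_d^{dL}\ra\R$ is $d^{-0.22L}$-approximated modulo $1$ by a $(d,L)$-spread sum.
\end{proposition}

\begin{proof}
Let $m=(1-\alpha)dL$. The error in Theorem~\ref{Thm:cover} for $m$ variables is at most $\eta=2Ld^3\cdot d^{-(1-\alpha)L/4}$. We show by induction on $p\le\alpha L$ that $G$ is approximated modulo $1$, with error at most $\eta\sum_{p'<p}\binom{dL}{p'}$, by a sum $\sum_IG_I$ of the following form: $I$ ranges over the sets of $p$ variables from $p$ different teams, and $G_I$ ignores the variables in $I$.

For $p=0$, take $G_\emptyset=G$. Now let $p<\alpha L$ and consider one term $G_I$. Choose $m$ variables in the teams that $I$ does not meet. Apply Theorem~\ref{Thm:cover} to $G_I$ as a function of these variables, separately for each assignment to the other variables outside $I$. This $\eta$-approximates $G_I$ modulo $1$ by a sum of functions, each of which ignores $I$ and one of the chosen variables. We do this for each of the at most $\binom{dL}{p}$ sets $I$, and merge the new terms that are indexed by the same set. This completes the induction.

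At $p=\alpha L$ we have a spread sum, and the error is at most $\eta\,(ed/\alpha)^{\alpha L}$. Since $e/\alpha\le2^{12}$, we have $(ed/\alpha)^{\alpha L}\le d^{0.013L}$. Since $L\ge1000$, we have $2Ld^3\le d^{4+\log L}\le d^{0.015L}$. The result follows from $0.013+0.015-0.24975<-0.22$.
\end{proof}

\subsection{Symmetric functions}

For symmetric functions, teams of size one are enough. The only property we use is that such a function depends on a sum with few possible values.

\begin{definition}
A function $G:\Z_d^L\ra\R$ has \emph{additive range} at most $V$ if $G(x)=h(w_1(x_1)+\dots+w_L(x_L))$ for some $p$, some maps $w_i:\Z_d\ra\Z^p$ and some $h:\Z^p\ra\R$, where the sum $\sum_iw_i(x_i)$ takes at most $V$ values.
\end{definition}

A symmetric function depends only on $\delta_{x_1}+\dots+\delta_{x_L}\in\Z^d$. It thus has additive range at most $\binom{L+d-1}{d-1}$.

\begin{proposition}
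\label{Prop:repSym}
Every function $G:\Z_d^L\ra\R$ of additive range at most $V$ is $(V2^{-L/25})$-approximated modulo $1$ by a $(1,L)$-spread sum.
\end{proposition}

\begin{proof}
Call $\chi$ a \emph{sign product} if $\chi(x)=\prod_{i=1}^L(1-2\beta_i)$, where each $\beta_i\in\rn$ is a function of $w_i(x_i)$. There are finitely many sign products, and they are closed under negation. Let $D=3L/4$. In the expansion
\[2^{-D}\chi=\sum_{S\subseteq\{1,\dots,L\}}(-1)^{|S|}\,2^{|S|-D}\prod_{i\in S}\beta_i,\]
the terms with $|S|\ge D$ are integer-valued, and each other term ignores more than $L/4$ variables. Hence $2^{-D}\chi$ equals a spread sum modulo $1$. It suffices to approximate $G$ by $2^{-D}$ times a sum of sign products.

Subtracting an integer-valued function from $G$, we may assume that $h$ takes values in $[0,1)$. We may also assume that it vanishes outside the range of $\sum_iw_i(x_i)$. Let $\widehat h(\omega)=\sum_vh(v)e^{-2\pi\ii\ip{\omega}{v}}$. Fourier inversion, the Cauchy--Schwarz inequality and Parseval's identity give
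\[G(x)=\int_{[0,1]^p}\widehat h(\omega)\prod_{i=1}^Le^{2\pi\ii\ip{\omega}{w_i(x_i)}}\,d\omega\qquad\text{and}\qquad\int_{[0,1]^p}|\widehat h(\omega)|\,d\omega\le\sqrt V.\]
For any real $\varphi$, and $\psi$ uniform in $[0,2\pi)$, we have $e^{\ii\varphi}=\frac\pi2\,\Ex_\psi[e^{\ii\psi}\sgn\cos(\varphi-\psi)]$, where $\sgn0=1$. Indeed, the mean of $|\cos|$ is $2/\pi$ and the mean of $\sin\cdot\sgn\cos$ is $0$. Apply this identity to each of the $L$ factors and take real parts. This writes $G$ as a real linear combination of sign products, whose coefficients have absolute values summing to at most $\sqrt V(\pi/2)^L$. (The factor $(\pi/2)^L$ is familiar from Bell inequalities \cite{Zuk93}.)

Let $A=\lceil\sqrt V(\pi/2)^L\rceil$. Then $G/A$ is a convex combination of sign products. Draw $A2^D$ independent samples from this combination, and let $Q$ be $2^{-D}$ times their sum. We have $\Ex\,Q(x)=G(x)$, and Hoeffding's inequality gives
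\[\Pr[\,|Q(x)-G(x)|>\eps\,]\le2\exp\left(-\eps^22^D/(2A)\right).\]
Both $Q$ and $G$ depend only on $(w_1(x_1),\dots,w_L(x_L))$. Each $w_i$ takes at most $V$ values, so this tuple takes at most $V^L$ values. By the union bound, some outcome $Q$ is within $\eps$ of $G$ everywhere, where
\[\eps^2=2A\,2^{-D}\ln(4V^L)\le4\sqrt V\cdot2^{-0.098L}\cdot LV\le V^22^{-0.08L}.\]
Here we used $\log(\pi/2)<0.652$, and $4L\le2^{0.018L}$ for $L\ge1000$.
\end{proof}


\section[Simultaneous Protocols]{Simultaneous Protocols for $\sym\circ\protect\vect{\any}_{\Z_d}$ and $\sym\circ\protect\vect{\sym}_{\Z_d}$}
\label{Sec:protocol}

Section~\ref{Sec:coding} turns approximations by spread sums into a protocol with short messages. Section~\ref{Sec:approx} combines it with the two representations of Section~\ref{Sec:rep}.

\subsection{The Coding part}
\label{Sec:coding}

The first $qL$ players are divided into $L$ teams of size $q$, like their variables. They will jointly transmit a vector of $\R^L$, and each team will contribute to only a constant number of its coordinates. Let $[L]=\{1,\dots,L\}$ and $b=2/\alpha^2$. The following lemma is proved in Appendix~\ref{App:code} by a standard random construction.

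\begin{lemma}
\label{Lem:code}
There exist an $L\times(L/2)$ integer matrix $H$, whose rows have $\ell_1$-norm at most $4$, and permutations $\tau_1,\dots,\tau_b$ of $[L]$ with the following property. For every $T\subseteq[L]$ with $|T|\ge\alpha L$, the rows of $H$ whose indices are outside $\tau_1(T)\cup\dots\cup\tau_b(T)$ are linearly independent over $\R$.
\end{lemma}

We say that the players of team $l$ \emph{own} the coordinates $\tau_1(l),\dots,\tau_b(l)$. A player owns at most $b$ coordinates, and a coordinate has at most $bq$ owners. Let $U\subseteq\R^L$ be the column space of $H$. A count $N$ will be encoded as $N\theta$ modulo the group $U+\Z^L$, for the following vector $\theta$.

\begin{lemma}
\label{Lem:theta}
Let $R$ be a positive integer with $(R/32)^{L/2}>n$. There is $\theta\in\R^L$ such that each of $\theta,2\theta,\dots,n\theta$ is at $\ell_\infty$-distance more than $1/R$ from $U+\Z^L$.
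\end{lemma}

\begin{proof}
All distances are in the $\ell_\infty$-norm. Each $u\in\R^{L/2}$ is within $1/(4R)$ of some $u'\in\frac1{2R}\Z^{L/2}$, and then $Hu$ is within $1/R$ of $Hu'$. As $H$ has integer entries, the points $Hu'$ take at most $(2R)^{L/2}$ values modulo $\Z^L$. So the points of $\R^L/\Z^L$ within $1/R$ of $U$ are covered by $(2R)^{L/2}$ cubes of side $4/R$. Their volume is at most $(32/R)^{L/2}<1/n$. If $\theta$ is uniform in $\R^L/\Z^L$, then so is each of $\theta,\dots,n\theta$, and a union bound finishes the proof.
\end{proof}

\begin{proposition}
\label{Prop:protocol}
Let $k\ge qL$, and let $R$ be as in Lemma~\ref{Lem:theta}. Suppose that for all $j$, all $v\in\Z_d^{k-qL}$ and all $\xi\in\R$, the function $x\mapsto\xi\,g_j(x,v)$ on $\Z_d^{qL}$ is $\frac1{4nR}$-approximated modulo $1$ by a $(q,L)$-spread sum. Then $\summ\circ\vec g$ has a deterministic simultaneous protocol in which each of the first $qL$ players sends $b\lceil\log(2bqR)\rceil$ bits and the others are silent.
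\end{proposition}

\begin{proof}
\emph{Preparation.} The following choices are made before the input is seen. For a spread set $I$ of players, let $B_I\subseteq[L]$ be the set of coordinates with no owner in $I$. By Lemma~\ref{Lem:code}, the rows of $H$ indexed by $B_I$ are independent, so $U$ projects onto $\R^{B_I}$. We can therefore fix a linear map $A_I:\R^L\ra\R^L$ such that, for all $y$,
\[A_Iy-y\in U\qquad\text{and}\qquad(A_Iy)_s=0\ \text{ for }s\in B_I.\]
For each $s\notin B_I$, fix an owner $i(I,s)\in I$ of coordinate $s$.

Take $\theta$ from Lemma~\ref{Lem:theta}. For each $j$ and $v$, apply the hypothesis with $\xi=\theta_1,\dots,\theta_L$. This yields functions $P_{j,v,I}:\Z_d^{qL}\ra\R^L$, indexed by the spread sets, such that $P_{j,v,I}$ ignores the variables in $I$ and
\begin{equation}
\label{Eq:column}
\sum_IP_{j,v,I}(x)\ \in\ g_j(x,v)\,\theta+\Z^L+\left[-\tfrac1{4nR},\tfrac1{4nR}\right]^L\qquad\text{for all }x.
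\end{equation}

\emph{Messages.} Write column $j$ of the input as $C_j=(x^{(j)},v_j)$, where $x^{(j)}$ consists of the first $qL$ entries. As in \cite{ACFN15,Ham18}, we use the fact that all speaking players see $v_j$. For each coordinate $s$ that she owns, player $i$ computes
\begin{equation}
\label{Eq:message}
y_{i,s}=\sum_{j=1}^n\ \sum_{I\,:\,s\notin B_I,\ i(I,s)=i}\big(A_IP_{j,v_j,I}(x^{(j)})\big)_s.
\end{equation}
She can do so because every set $I$ in this sum contains $i$. She rounds $y_{i,s}$ to a nearest multiple of $1/(2bqR)$ and sends the result modulo $1$. This takes $\lceil\log(2bqR)\rceil$ bits for each of at most $b$ coordinates.

\emph{Decoding.} The referee adds the numbers received for each coordinate, and obtains a vector $\widetilde y\in\R^L$. Without the rounding and the reduction modulo $1$, this vector would be $\sum_j\sum_IA_IP_{j,v_j,I}(x^{(j)})$, which is congruent to $\sum_j\sum_IP_{j,v_j,I}(x^{(j)})$ modulo $U$. Rounding changes each coordinate by at most $bq\cdot\frac1{4bqR}=\frac1{4R}$. The errors in \eqref{Eq:column} add up to at most $\frac1{4R}$ as well. So for $N=\sum_jg_j(C_j)$, the vector $\widetilde y-N\theta$ is within $\ell_\infty$-distance $\frac1{2R}$ of $U+\Z^L$.

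If another $N'\in\{0,\dots,n\}$ had the same property, then $|N-N'|\,\theta$ would be within $1/R$ of $U+\Z^L$, contrary to Lemma~\ref{Lem:theta}. The referee therefore recovers $N$.
\end{proof}

\subsection{The Approximation part}
\label{Sec:approx}

We can now prove the two main theorems.

\begin{theorem}
\label{Thm:any}
Let $n,d\ge2$ and $k\ge5d\frac{\log n}{\log d}+1000d$. For all functions $g_1,\dots,g_n:\Z_d^k\ra\rn$, there is a deterministic simultaneous NOF protocol for $\summ\circ\vec g$ of cost $\bo{d\log(dn)}$, in which each player sends $\bo{\log d}$ bits. In particular, $\dsim{k}(F)=\bo{d\log(dn)}$ for every $F\in\sym\circ\vect{\any}_{\Z_d}$.
\end{theorem}

\begin{proof}
Let $L$ be the least multiple of $1000$ with $d^{L/5}\ge n$, and set $q=d$ and $R=32d$. Then $qL\le k$ and $(R/32)^{L/2}=d^{L/2}>n$. The error in Proposition~\ref{Prop:repAny} is
\[d^{-0.22L}=d^{-L/5}\,d^{-L/50}\le\frac1{nd^{20}}\le\frac1{4nR}.\]
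So Proposition~\ref{Prop:protocol} applies. Each of $dL=\bo{d\log(dn)/\log d}$ players sends $\bo{\log d}$ bits.
\end{proof}

\begin{theorem}
\label{Thm:sym}
Let $n,d\ge2$ and $k\ge50\log n+1050d$. For all symmetric functions $g_1,\dots,g_n:\Z_d^k\ra\rn$, there is a deterministic simultaneous NOF protocol for $\summ\circ\vec g$ of cost $\bo{d+\log n}$, in which each player sends $\bo{1}$ bits. In particular, $\dsim{k}(F)=\bo{d+\log n}$ for every $F\in\sym\circ\vect{\sym}_{\Z_d}$.
\end{theorem}

\begin{proof}
Let $L$ be the least multiple of $1000$ with $L\ge50(7d+\log n+8)$, and set $q=1$ and $R=64$. Then $L\le 50\log n+350d+1400\le k$ and $(R/32)^{L/2}>n$. Each function $x\mapsto\xi\,g_j(x,v)$ on $\Z_d^L$ is symmetric. By the binomial theorem, its additive range is at most
\[\binom{L+d-1}{d-1}\le127^{d-1}\left(1+\frac1{127}\right)^{L+d-1}\le2^{7d+L/50}.\]
The error in Proposition~\ref{Prop:repSym} is thus at most $2^{7d-L/50}\le\frac1{256n}=\frac1{4nR}$. By Proposition~\ref{Prop:protocol}, each of $L$ players sends $\bo{1}$ bits.
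\end{proof}

The alphabet size enters this proof only through the additive range. If each $g_j$ depends only on the number of ones in a block of width $t$, as $\maj_t$ does, then the range is at most $Lt+1\le t2^{L/50}$. It is then enough to take $L\ge50(\log(nt)+8)$.

\begin{corollary}
Let $n\ge2$, $t\ge1$ and $k\ge50\log(nt)+1400$. Then $\dsim{k}(f\circ\maj_t)=\bo{\log(nt)}$ for every symmetric $f$.
\end{corollary}

With fewer players than Theorem~\ref{Thm:any} requires, one can split the matrix as in \cite{Ham18}.

\begin{proposition}
\label{Prop:few}
Let $n,d\ge2$ and $k\ge1000d$. For arbitrary inner functions,
\[\dsim{k}(\summ\circ\vec g)=\mathcal{O}\left(\left(1+n\,d^{-k/(10d)}\right)k\log d\right).\]
\end{proposition}

\begin{proof}
Let $L$ be the largest multiple of $1000$ with $dL\le k$, so that $L\ge k/(2d)$. The proof of Theorem~\ref{Thm:any} handles up to $d^{L/5}$ columns at cost $\bo{k\log d}$. Run it on $\lceil n/d^{L/5}\rceil$ groups of columns, and let the referee add the results.
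\end{proof}


\section{Lower Bounds}
\label{Sec:lower}

\subsection{The cost}

We begin with a standard counting argument.

\begin{lemma}
\label{Lem:count}
For all integers $\ell,D,Q\ge2$, there is a function $h:\Z_D^\ell\ra\{0,\dots,Q-1\}$ with $\dsim{\ell}(h)>\frac14\min(\ell\log D,\ D\log Q)$.
\end{lemma}

\begin{proof}
Let $c$ be the integer part of this bound. A protocol of cost at most $c$ can be padded to cost exactly $c$. Each of its $c$ bits is specified by a sender and a boolean function on $D^{\ell-1}$ inputs, and the referee is specified by a table with $2^c$ entries. Since $\log\ell\le D^{\ell-1}$ and $D^\ell\ge4$, the logarithm of the number of protocols is at most
\[c\,(\log\ell+D^{\ell-1})+2^c\log Q\le\left(\tfrac12D^\ell+D^{\ell/4}\right)\log Q<D^\ell\log Q.\]
The right-hand side is the logarithm of the number of functions.
\end{proof}

Parts (c) and (d) below also use the observation, exploited in \cite{PS17}, that at most $c$ players speak in a protocol of cost $c$.

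\begin{theorem}
\label{Thm:lower}
Let $n,d,k\ge2$.
\begin{enumerate}
\item[(a)] If $k\ge d\log n/\log d$, then $\dsim{k}(\summ\circ\vec g)\ge\frac14d\log n$ for some $\vec g$.
\item[(b)] If $k\ge d$, then $\dsim{k}(F)\ge d/4$ for some $F\in\sym\circ\vect{\any}_{\Z_d}$.
\item[(c)] If $k\ge\sqrt d\ge2$, then $\dsim{k}(F)\ge\lfloor\sqrt d\rfloor/4$ for some $F\in\sym\circ\vect{\sym}_{\Z_d}$.
\item[(d)] For every $k$, we have $\dsim{k}(F)\ge\max(\frac13\log n,\ n/4^{k-1})$ for some $F\in\sym\circ\vect{\sym}_{\Z_d}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Take $h$ from Lemma~\ref{Lem:count} with $(\ell,D,Q)=(k,d,n+1)$, and let $g_j(x)=1$ if and only if $h(x)\ge j$. On a matrix whose columns all equal $x$, the value of $\summ\circ\vec g$ is $h(x)$. A protocol for the former thus gives one for the latter.

(b) Take $h$ with $(\ell,D,Q)=(k,d,2)$, let $F=\orr\circ h$, and use equal columns again.

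(c) Take $h$ with $\ell=D=\lfloor\sqrt d\rfloor$ and $Q=2$. For $u\in\Z_D^\ell$, consider the column
\[x(u)=(u_1,\ D+u_2,\ \dots,\ (\ell-1)D+u_\ell,\ 0,\dots,0)\in\Z_d^k.\]
Its multiset of entries determines $u$, so there is a symmetric $g$ with $g(x(u))=h(u)$ for all $u$. Suppose that $F=\orr\circ g$ has a protocol of cost at most $\ell/4$. Since $F$ is invariant under permutations of the players, we may assume that all speakers are among the first $\ell$ players. Running the protocol with all columns equal to $x(u)$ then gives an $\ell$-player protocol for $h$ of the same cost, a contradiction.

(d) Let $F=\modu_2\circ g$, where $g$ accepts only the all-ones column, and let $c=\dsim{k}(F)\ge1$. Keep $\ell=\min(k,c+1)$ players, including all the speakers. Restrict their rows to boolean values and fill the other rows with ones. We obtain a protocol for $\ell$-player $\gip$, which partitions the inputs into at most $2^c$ monochromatic cylinder intersections. The discrepancy of $\gip$ under the uniform distribution is at most $(1-4^{1-\ell})^n$ (\cite{BNS92}; see \cite{PS17} for this form). Hence $2^c(1-4^{1-\ell})^n\ge1$, and $c\ge n/4^{\ell-1}$. From $\ell\le k$ we get $c\ge n/4^{k-1}$, and from $\ell\le c+1$ we get $n\le c\,4^c\le8^c$.
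\end{proof}

Part (a) matches Theorem~\ref{Thm:any} for all $d\le n$. When $d=\bo{\log n}$, part (d) shows that neither the cost nor the number of players in Theorem~\ref{Thm:sym} can be improved by more than a constant factor. These bounds do not break the $\log n$ barrier, since for $k\ge\log n$ they are all $\bo{k\log d}$.

\subsection{The number of players}

\begin{definition}
In a \emph{linear sketch}, player $i$ has a finite abelian group $\Gamma_i$ and maps $\phi_{i,1},\dots,\phi_{i,n}:\Z_d^k\ra\Gamma_i$ that ignore the $i$-th variable. She sends $\sum_j\phi_{i,j}(C_j)$, and the referee applies an arbitrary function to the messages. The cost is $\sum_i\log|\Gamma_i|$. A \emph{randomized} linear sketch of cost $c$ is a distribution over linear sketches of cost at most $c$.
\end{definition}

The protocols of \cite{BGKL04,Ham18} are linear sketches, and the public-coin protocol of \cite{CS14} is a randomized one. Ours becomes a linear sketch if, in \eqref{Eq:message}, the contribution of each column is rounded separately to a multiple of $1/(2nbqR)$. The bound on the total rounding error is unchanged, and each message in Theorem~\ref{Thm:any} grows to $\bo{\log(dn)}$ bits. The next theorem shows that, for linear sketches, the factor $d^{-\Theta(k/d)}$ of Proposition~\ref{Prop:few} is the right one.

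\begin{theorem}
\label{Thm:sketch}
For all $n,d,k\ge2$, there is a function $g:\Z_d^k\ra\rn$ such that every randomized linear sketch computing $\modu_2\circ g$ with error at most $1/3$ has cost at least
\[\tfrac13\,n\,(ed)^{-k/(d-1)}-4.\]
In particular, the cost is at least $\sqrt n/3-4$ if $k\le\frac{(d-1)\log n}{2\log(ed)}$.
\end{theorem}

\begin{proof}
Let $\gamma=(ed)^{-k/(d-1)}$, and use the notation of Section~\ref{Sec:repAny} with $m=k$. Let $\mu$ be the largest Euclidean distance from a point of $W$ to $\Lambda$. A ball of radius $\mu$ in $W$ has volume at least $\det\Lambda$ and at most $(2\pi e\mu^2/r)^{r/2}$. By \eqref{Eq:det} and the inequality $(1-1/d)^{d-1}\ge1/e$,
\[\mu^2\ge\frac{(d-1)^k\,d^{-k/(d-1)}}{2\pi e}\ge\frac{\gamma\,d^k}{2\pi e}.\]
We pass to a boolean function by an observation from \cite{GMR05}. A point at distance $\mu$ from $\Lambda$ is within $\mu/2$ of a point of $\frac12\Lambda$, and the latter is at distance at least $\mu/2$ from $\Lambda$. Write it as $\Pi z/2$ with $z\in\Z^X$, and let $g=z\bmod2$. Then $\Pi g/2$ is also at distance at least $\mu/2$ from $\Lambda$.

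Let $P$ be any cylinder sum, and write $g/2+P=Z+E$ with $Z$ integer-valued and $|E(x)|\le1/2$. Then $\|E\|\ge\|\Pi E\|=\|\Pi g/2-\Pi Z\|\ge\mu/2$. Since $\cos(2\pi u)\le1-8u^2$ for $|u|\le1/2$, the real part of $\Ex_x[(-1)^{g(x)}e^{2\pi\ii P(x)}]$, for uniform $x$, is at most $1-2\mu^2/d^k$. Adding a constant to $P$ leaves it a cylinder sum, so the same bound holds for the modulus:
\begin{equation}
\label{Eq:corr}
\left|\Ex_x\big[(-1)^{g(x)}e^{2\pi\ii P(x)}\big]\right|\le1-\frac\gamma{\pi e}.
\end{equation}

Now take a randomized sketch of cost $c$, and fix its coins so that it errs on at most a third of all matrices. View the referee as a $\pm1$-valued function on $\Gamma=\prod_i\Gamma_i$. By Parseval's identity, the absolute values of her Fourier coefficients sum to at most $|\Gamma|^{1/2}\le2^{c/2}$. A character of $\Gamma$, evaluated at the messages, has the form $\prod_je^{2\pi\ii P_j(C_j)}$ where each $P_j$ is a cylinder sum. The columns of a uniform matrix are independent, so by \eqref{Eq:corr} this character has correlation at most $(1-\gamma/(\pi e))^n$ with $\prod_j(-1)^{g(C_j)}$. The referee's output has correlation at least $1/3$ with it. Therefore $1/3\le2^{c/2}\exp(-n\gamma/(\pi e))$, which gives
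\[c\ge\frac{2n\gamma}{\pi e\ln2}-2\log3\ge\frac{n\gamma}3-4.\qedhere\]
\end{proof}


\section{Conclusion and Open Problems}
\label{Sec:conclusion}

A composed function with a symmetric outer function and block-width $\bo{\log\log n}$ has an efficient deterministic simultaneous protocol for polylogarithmically many players, whatever its inner functions are. With enough players, we determined the optimal cost up to a constant factor for symmetric inner functions when $d=\bo{\log n}$, and for counting with arbitrary inner functions when $d\le n$.

Some gaps remain in the cost. For symmetric inner functions and $d$ much larger than $\log n$, we only know that it lies between $\Omega(\sqrt d+\log n)$ and $\bo{d}$. For arbitrary inner functions and a boolean outer function fixed in advance, it lies between $\Omega(d+\log n)$ and $\bo{d\log(dn)}$. For counting with $d>n$, our two bounds differ by a factor $\bo{\log d/\log n}$.

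The main question left open concerns polylogarithmically many players and block-width $\omega(\log\log n)$. In this range, Theorem~\ref{Thm:sketch} gives an inner function for which linear sketches need $\Omega(n)$ bits. We do not know whether a similar bound holds for all simultaneous protocols. Finally, our approximations are obtained by existence arguments. This is enough for computationally unbounded players, but it would be interesting to construct them explicitly.


\begin{thebibliography}{ABNNR92}

\bibitem[ABNNR92]{ABNNR92}
N.~Alon, J.~Bruck, J.~Naor, M.~Naor, and R.~M. Roth.
\newblock Construction of asymptotically good low-rate error-correcting codes through pseudo-random graphs.
\newblock {\em IEEE Trans. Inform. Theory}, 38(2):509--516, 1992.

\bibitem[ACFN15]{ACFN15}
A.~Ada, A.~Chattopadhyay, O.~Fawzi, and P.~Nguyen.
\newblock The {NOF} multiparty communication complexity of composed functions.
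\newblock {\em Computational Complexity}, 24(3):645--694, 2015.

\bibitem[Bab86]{Bab86}
L.~Babai.
\newblock On {Lov\'asz'} lattice reduction and the nearest lattice point problem.
\newblock {\em Combinatorica}, 6(1):1--13, 1986.

\bibitem[Ban95]{Ban95}
W.~Banaszczyk.
\newblock Inequalities for convex bodies and polar reciprocal lattices in $\R^n$.
\newblock {\em Discrete Comput. Geom.}, 13:217--231, 1995.

\bibitem[BGKL04]{BGKL04}
L.~Babai, A.~G\'al, P.~G. Kimmel, and S.~V. Lokam.
\newblock Communication complexity of simultaneous messages.
\newblock {\em SIAM J. Comput.}, 33(1):137--166, 2004.

\bibitem[BHLR19]{BHLR19}
A.~Bhrushundi, K.~Hosseini, S.~Lovett, and S.~Rao.
\newblock Torus polynomials: an algebraic approach to {ACC} lower bounds.
\newblock In {\em ITCS}, 2019. arXiv:1804.08176.

\bibitem[BKL95]{BKL95}
L.~Babai, P.~G. Kimmel, and S.~V. Lokam.
\newblock Simultaneous messages vs. communication.
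\newblock In {\em STACS}, pages 361--372, 1995.

\bibitem[BNS92]{BNS92}
L.~Babai, N.~Nisan, and M.~Szegedy.
\newblock Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs.
\newblock {\em J. Comput. Syst. Sci.}, 45(2):204--232, 1992.

\bibitem[BT94]{BT94}
R.~Beigel and J.~Tarui.
\newblock On {ACC}.
\newblock {\em Computational Complexity}, 4(4):350--366, 1994.

\bibitem[CFL83]{CFL83}
A.~K. Chandra, M.~L. Furst, and R.~J. Lipton.
\newblock Multi-party protocols.
\newblock In {\em STOC}, pages 94--99, 1983.

\bibitem[CS14]{CS14}
A.~Chattopadhyay and M.~E. Saks.
\newblock The power of super-logarithmic number of players.
\newblock In {\em APPROX/RANDOM}, pages 596--603, 2014.

\bibitem[FIKW22]{FIKW22}
I.~Fosli, Y.~Ishai, V.~I. Kolobov, and M.~Wootters.
\newblock On the download rate of homomorphic secret sharing.
\newblock In {\em ITCS}, 2022. arXiv:2111.10126.

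\bibitem[Gal62]{Gal62}
R.~G. Gallager.
\newblock Low-density parity-check codes.
\newblock {\em IRE Trans. Inform. Theory}, 8(1):21--28, 1962.

\bibitem[GMR05]{GMR05}
V.~Guruswami, D.~Micciancio, and O.~Regev.
\newblock The complexity of the covering radius problem.
\newblock {\em Computational Complexity}, 14(2):90--121, 2005.

\bibitem[Gro94]{Gro94}
V.~Grolmusz.
\newblock The {BNS} lower bound for multi-party protocols is nearly optimal.
\newblock {\em Information and Computation}, 112:51--54, 1994.

\bibitem[Ham18]{Ham18}
Y.~Hamoudi.
\newblock Simultaneous multiparty communication complexity of composed functions.
\newblock arXiv:1710.01969. Conference version in {\em MFCS}, 2018.

\bibitem[HG91]{HG91}
J.~H{\aa}stad and M.~Goldmann.
\newblock On the power of small-depth threshold circuits.
\newblock {\em Computational Complexity}, 1(2):113--129, 1991.

\bibitem[KV26]{KV26}
V.~Krishan and S.~Vishwanathan.
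\newblock Degree lower bounds for torus polynomials and {MAJORITY} vs {ACC}$^0$.
\newblock arXiv:2607.12346, 2026.

\bibitem[MR07]{MR07}
D.~Micciancio and O.~Regev.
\newblock Worst-case to average-case reductions based on {Gaussian} measures.
\newblock {\em SIAM J. Comput.}, 37(1):267--302, 2007.

\bibitem[PS17]{PS17}
V.~V. Podolskii and A.~A. Sherstov.
\newblock Inner product and set disjointness: Beyond logarithmically many parties.
\newblock arXiv:1711.10661, 2017.

\bibitem[RS17]{RS17}
O.~Regev and N.~Stephens-Davidowitz.
\newblock A reverse {Minkowski} theorem.
\newblock In {\em STOC}, 2017.

\bibitem[Yao90]{Yao90}
A.~Yao.
\newblock On {ACC} and threshold circuits.
\newblock In {\em FOCS}, pages 619--627, 1990.

\bibitem[Zuk93]{Zuk93}
M.~\.Zukowski.
\newblock Bell theorem involving all settings of measuring apparatus.
\newblock {\em Physics Letters A}, 177:290--296, 1993.

\end{thebibliography}


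\appendix

\section{Lemma for the Coding part}
\label{App:code}

\begin{proof}[Proof of Lemma~\ref{Lem:code}]
It suffices to find $H$ and $\tau_1,\dots,\tau_b$ such that:
\begin{enumerate}
\item[(a)] every set of at most $\alpha L$ rows of $H$ is linearly independent;
\item[(b)] if $|T|\ge\alpha L$, then fewer than $\alpha L$ indices lie outside $\tau_1(T)\cup\dots\cup\tau_b(T)$.
\end{enumerate}

\emph{Proof of (a).} Let each row of $H$ be the sum of four standard basis vectors of $\R^{L/2}$, all drawn uniformly and independently. A minimal dependent set of $p$ rows satisfies a linear relation with no zero coefficient. So no basis vector is drawn exactly once among the $4p$ draws for these rows, and all these draws lie in some set of $2p$ basis vectors. For $1\le p\le\alpha L$, the probability that this happens for some $p$ rows is at most
\[\binom Lp\binom{L/2}{2p}\left(\frac{4p}L\right)^{4p}\le\left(\frac{eL}p\right)^p\left(\frac{eL}{4p}\right)^{2p}\left(\frac{4p}L\right)^{4p}=\left(\frac{16e^3p}L\right)^p\le3^{-p}.\]
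The sum over $p\ge1$ is less than $1$, so some $H$ satisfies (a).

\emph{Proof of (b).} Draw the permutations uniformly and independently. For two fixed sets $T,B\subseteq[L]$ of size $\alpha L$, one permutation maps $T$ into the complement of $B$ with probability at most $(1-\alpha)^{\alpha L}\le e^{-\alpha^2L}$. All $b=2/\alpha^2$ permutations do so with probability at most $e^{-2L}$. There are at most $4^L$ pairs $(T,B)$, and $4^Le^{-2L}<1$. Hence some choice of permutations satisfies (b).
\end{proof}

\end{document}
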